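\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\title[The double point formula via symmetric squares]{The double point formula via symmetric squares and canonical surfaces in $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Double point formula, improper double points, rational double points, Koszul complex, symmetric square, canonical models}
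\subjclass[2020]{14J29, 14J17, 14N15, 13D02}

\begin{document}

\begin{abstract}
We give a short proof, valid in every characteristic, of the double point formula of Catanese and Oguiso for surfaces in $\PP^4$ with improper and rational double points. It consists in computing in two ways the Euler characteristic of the symmetric square of a locally free resolution.

We also prove in full the application to canonically embedded surfaces with $p_g=5$, now including regular surfaces in characteristic $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An irreducible plane curve of degree $d$ and geometric genus $g$, whose only singularities are $\delta$ nodes, satisfies
$$2\delta=d(d-3)+2-2g.$$
One way to detect the nodes is to consider the direct image $\sF$ of the structure sheaf of the normalization. The multiplication map $\Sym^2\sF\to\sF$ is bijective at the smooth points. At a node it has a one dimensional kernel, the tensor product of the two branches. So $\delta=\chi(\Sym^2\sF)-\chi(\sF)$, and one can compute this number from a resolution of $\sF$. The purpose of this note is to do the same for surfaces in $\PP^4$.

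We work over an algebraically closed field $k$ of arbitrary characteristic. For surfaces the role of the nodes is played by the {\bf improper double points (IDP's)}, the points where two smooth branches cross transversally. Severi \cite{Se02} counted them on surfaces having no other singularities. Catanese \cite{Ca97} deduced from this count that a smooth complex surface with $p_g=5$, embedded by its canonical system, is a complete intersection. He later pointed out \cite{Ca16} that the same statement for canonical models calls for a formula which allows rational double points. Such a formula is the main result of Catanese and Oguiso \cite[Theorem 5.1]{CO}.

\begin{theorem}[Catanese--Oguiso]\label{main}
Let $X\subset\PP^4$ be an integral surface of degree $d$, smooth except for $\delta$ IDP's and any number of rational double points. Let $S\to X$ be its minimal resolution, $K$ the canonical class of $S$, and $H$ the pull back to $S$ of the hyperplane class. Then
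$$2\delta=d^2-10d+12\chi(\hol_S)-5HK-2K^2 .$$
\end{theorem}

\begin{corollary}\label{cor}
Let $S$ be a minimal surface of general type with $p_g=5$, whose canonical map is a morphism inducing an embedding $X\subset\PP^4$ of the canonical model. Then $d=K^2$ satisfies
$$12\chi(\hol_S)=d(17-d).$$
If $k$ has characteristic $0$, or if $h^1(\hol_S)=0$, then $X$ is a complete intersection of type $(2,4)$ or $(3,3)$.
\end{corollary}

This is \cite[Corollary 5.2]{CO}, except that characteristic $2$ is left open there.

The proof of Theorem \ref{main} in \cite{CO} constructs an embedded resolution of $X$ and follows Chern classes and intersection numbers through each blow up of the ambient fourfold. The self-intersection formula and Noether's formula are then applied to the resolved surface. A second route is to use the double point formula of Fulton and Laksov \cite{FL77}, and to evaluate its Chern class term by the Riemann--Roch theorem for local complete intersections \cite{BFM}; a comparison of Chern numbers of this kind is used in the recent paper \cite{DL}. That route is quick, but only because residual intersection theory and singular Riemann--Roch do the work.

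Our proof needs none of these tools, and it does not assume the formula for smooth surfaces. We resolve the direct image $\sF$ of the structure sheaf of the normalization by three vector bundles, and take the symmetric square of this complex. Its Euler characteristic can be computed from its terms, by counting monomials. It can also be computed from its homology, by inspecting the Koszul complex of two elements. The two answers give
\begin{equation}\label{key}
d^2+P(0)+10P(-1)+5P(-2)=2\bigl(\chi(\hol_S)+\delta+\chi(\hol_S(-K-5H))\bigr),
\end{equation}
where $P(m)=\chi(\hol_S(mH))$. This identity is Theorem \ref{main}. Smooth points and rational double points are treated alike, since at both the surface has two local equations.

The two computations are made in Section 2 and compared in Section 3. Section 4 contains the proof of the corollary. We do not discuss the formulae of \cite{CO} for varieties of higher dimension.

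The algebraic ingredients have a history. Symmetric squares of complexes were used by Buchsbaum and Eisenbud \cite{BE}, and the version with divided powers comes from Weyman \cite{We}. The closest earlier work is that of K\"ock \cite[Theorem 6.4]{Ko}. For a regular embedding of codimension two he determined, by simplicial methods and cross effect functors, the homology of the symmetric square of a resolution, and he deduced the Riemann--Roch formula for the second Adams operation. For $\delta=0$, identity \eqref{key} is a numerical consequence of his result, and our strategy is his. What we add is a direct calculation of a few lines, and the observation that it applies to the normalization of $X$, where the mixed terms count the double points. Hilbert polynomials were also applied to secant varieties of singular surfaces, by a different method, in \cite{CEU}. None of these results is assumed below.

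\section{The symmetric square of a resolution}

Let
$$E:\qquad C\xrightarrow{\ \partial\ }B\xrightarrow{\ \partial\ }A$$
be a complex of vector bundles, or of free modules of finite rank, placed in degrees $2,1,0$. Write $D^2C$ for the kernel of $C\otimes C\to\Lambda^2C$. It is locally spanned by the tensors $c\otimes c$.

\begin{defin}
The {\bf symmetric square} $\Sigma E$ is the complex
$$D^2C\to C\otimes B\to (C\otimes A)\oplus\Lambda^2B\to B\otimes A\to\Sym^2A,$$
placed in degrees $4,\dots,0$, whose differentials are
\begin{gather*}
c\otimes c\mapsto c\otimes\partial c,\qquad
c\otimes b\mapsto c\otimes\partial b+\partial c\wedge b,\qquad
c\otimes a\mapsto\partial c\otimes a,\\
b\wedge b'\mapsto b'\otimes\partial b-b\otimes\partial b',\qquad
b\otimes a\mapsto\partial b\cdot a .
\end{gather*}
\end{defin}

Assume from now on that $E$ is a resolution of $M=A/\partial B$. Then
$$H_0(\Sigma E)=\Sym^2M.$$
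If $(z,w)\in(C\otimes A)\oplus\Lambda^2B$ is a cycle, then $(\partial\otimes1)z$ lies in $B\otimes\partial B$. If it is a boundary, then $z$ lies in $C\otimes\partial B$. Hence, sending $(z,w)$ to the image of $z$ in $C\otimes M$, we get a map
$$\rho:H_2(\Sigma E)\to\ker(C\otimes M\to B\otimes M)=\Tor_2(M,M),$$
which is natural in $E$.

The usual decompositions of $\Sym^2$, $\Lambda^2$ and $D^2$ of a direct sum give an isomorphism of complexes
\begin{equation}\label{sum}
\Sigma(E'\oplus E'')=\Sigma E'\oplus\Sigma E''\oplus(E'\otimes E'').
\end{equation}
In the last summand, $a'\otimes a''$, $b'\otimes b''$ and $c'\otimes c''$ correspond to $a'a''$, $b'\wedge b''$ and $c'\otimes c''+c''\otimes c'$. A tensor whose factors have different degrees is rewritten with the factor of higher degree first.

\begin{lemma}\label{local}
Let $R$ be a Noetherian local ring and let $M=\bigoplus_{i=1}^rR/(f_i,g_i)$, with $r\ge0$. Assume that each $f_i,g_i$, and each $f_i,g_i,f_j,g_j$ with $i\ne j$, is a regular sequence in the maximal ideal. Then, for every free resolution $E=(C\to B\to A)$ of $M$, the map $\rho$ is an isomorphism and $H_n(\Sigma E)=0$ for $n=1,3,4$.
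\end{lemma}

\begin{proof}
Over a local ring, a free resolution is the direct sum of the minimal one and of trivial complexes $R\xrightarrow{1}R$ \cite[Theorem 20.2]{Ei}. Here the minimal resolution is the sum of the Koszul complexes of the pairs $f_i,g_i$.

The tensor product of two different summands has no homology in positive degrees: it is either exact or the Koszul complex of $f_i,g_i,f_j,g_j$. So the mixed terms contribute neither to $\Tor_2(M,M)$ nor, by \eqref{sum}, to $H_n(\Sigma E)$ for $n>0$. Since $\rho$ is natural, we may assume that $E$ is a single summand.

If $E$ is trivial, then $M=0$, and $\Sigma E$ consists of one isomorphism, either $B\otimes A\to\Sym^2A$ or $D^2C\to C\otimes B$.

If $E$ is a Koszul complex, then $A=R$ and $C=\Lambda^2B$ has rank one. The subcomplex
$$\Lambda^2B\to B\otimes A\to\Sym^2A$$
of $\Sigma E$ is a copy of $E$, so it is exact in positive degrees. The quotient by it is
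$$C\otimes C\to C\otimes B\to C\otimes A,$$
that is, $C\otimes E$ placed in degrees $4,3,2$. Thus $H_n(\Sigma E)=0$ for $n=1,3,4$, and $\rho$ maps $H_2(\Sigma E)$ isomorphically onto $C\otimes M=\Tor_2(M,M)$.
\end{proof}

For a bounded complex of coherent sheaves on $\PP^4$, we denote by $\chi$ the alternating sum of the Euler characteristics of its terms. It equals the same sum for the homology sheaves.

\begin{lemma}\label{global}
Let $\sF$ be a coherent sheaf on $\PP^4$ whose Hilbert polynomial $P(m)$ has leading term $dm^2/2$, and let $E=(C\to B\to A)$ be a resolution of $\sF$ by vector bundles. Then
$$2\chi(\Sigma E)=d^2+P(0)+10P(-1)+5P(-2).$$
\end{lemma}

\begin{proof}
We compute in the Grothendieck ring $K(\PP^4)=\Z[u]/(u^5)$. Here $u=1-\hol(-1)$, so $u^i$ is the class of a linear subspace of codimension $i$. The classes $\hol(m)$ with $m\geq0$ generate $K(\PP^4)$ as a group.

For a vector bundle $V$ set $\psi(V)=V^2-2\Lambda^2V$; this is the second Adams operation. If $V$ is an extension of $V''$ by $V'$, then $\Lambda^2V=\Lambda^2V'+V'V''+\Lambda^2V''$. Hence $\psi$ defines an additive endomorphism of $K(\PP^4)$, and $\psi(\hol(m))=\hol(2m)$. From
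$$2\Sym^2V=2D^2V=V^2+\psi(V),\qquad 2\Lambda^2V=V^2-\psi(V)$$
and $\sF=A-B+C$ we obtain
$$2\,\Sigma E=2(\Sym^2A-BA+CA+\Lambda^2B-CB+D^2C)=\sF^2+\psi(\sF).$$
The leading term of $P$ shows that $\sF\equiv du^2$ modulo $u^3$. Therefore $\chi(\sF^2)=\chi(d^2u^4)=d^2$. It remains to show that every class $\xi$ satisfies
$$\chi(\psi(\xi))=\chi(\xi)+10\chi(\xi(-1))+5\chi(\xi(-2)).$$
By additivity we may take $\xi=\hol(m)$ with $m\ge0$. The left side then counts the monomials of degree $2m$ in five variables. Each of these is uniquely the square of a monomial times a product of $0$, $2$ or $4$ distinct variables. There are respectively $1$, $10$ and $5$ such products, and this gives the right side.
\end{proof}

\section{Surfaces with improper and rational double points}

In this section we prove Theorem \ref{main}. Let $\nu:Y\to X\subset\PP^4$ be the normalization, which just separates the two branches at each IDP, and let $\pi:S\to Y$ be the induced map.

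We use the basic properties of rational double points \cite{Ar62}, \cite{Ar66}: they are hypersurface singularities, so that $\omega_Y$ is invertible, and
$$\pi^*\omega_Y=\omega_S,\qquad \pi_*\hol_S=\hol_Y,\qquad R^1\pi_*\hol_S=0.$$
In particular $\chi(L)=\chi(\pi^*L)$ for every line bundle $L$ on $Y$. Thus the sheaf $\sF=\nu_*\hol_Y$ on $\PP^4$ has Hilbert polynomial $P(m)=\chi(\hol_S(mH))$.

Let $R$ be the completed local ring of $\PP^4$ at a closed point. The completed stalk of $\sF$ is
\begin{enumerate}
\item zero, at a point outside $X$;
\item $R/(f,g)$ with $f,g$ a regular sequence, at a smooth point or a rational double point;
\item $R/(x_1,x_2)\oplus R/(x_3,x_4)$ with $x_1,\dots,x_4$ formal coordinates, at an IDP.
\end{enumerate}
All these modules are as in Lemma \ref{local}, and they have projective dimension at most $2$. So if $B\to A\to\sF\to0$ is a presentation by sums of line bundles, then the kernel $C$ of $B\to A$ is locally free. Let $E=(C\to B\to A)$.

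\begin{lemma}\label{homology}
We have $\chi(\Sigma E)=\chi(\hol_S)+\delta+\chi(\hol_S(-K-5H))$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, applied to the completed stalks, the only homology sheaves of $\Sigma E$ are $\Sym^2\sF$ in degree $0$ and $\ker(C\otimes\sF\to B\otimes\sF)$ in degree $2$.

The multiplication map $\Sym^2\sF\to\sF$ is bijective in cases (1) and (2). In case (3) it is surjective, with kernel $R/(x_1,x_2)\otimes R/(x_3,x_4)=k$. Hence
$$\chi(\Sym^2\sF)=\chi(\hol_S)+\delta.$$

By duality for the finite map $\nu$, the cokernel of $B^\vee\to C^\vee$ is $\sExt^2(\sF,\hol_{\PP^4})=\nu_*\omega_Y(5)$. Applying $\sHom(-,\sF)$, we find
$$\ker(C\otimes\sF\to B\otimes\sF)=\sHom_{\hol_X}(\nu_*\omega_Y(5),\nu_*\hol_Y)=\nu_*\bigl(\omega_Y^{-1}(-5)\bigr).$$
The last equality holds because $X$ and $Y$ have the same function field, so that an $\hol_X$-linear map between torsion free $\nu_*\hol_Y$-modules is $\nu_*\hol_Y$-linear. Finally, $\omega_Y^{-1}(-5)$ pulls back to $\hol_S(-K-5H)$.
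\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{global} and \ref{homology} give \eqref{key}. Write $\chi=\chi(\hol_S)$. The elementary Riemann--Roch formula $\chi(\hol_S(D))=\chi+\frac12D(D-K)$ \cite[V.1.6]{Ha} gives
$$P(0)=\chi,\qquad P(-1)=\chi+\tfrac12(d+HK),\qquad P(-2)=\chi+2d+HK,$$
$$2\chi(\hol_S(-K-5H))=2\chi+25d+15HK+2K^2 .$$
So \eqref{key} reads
$$d^2+16\chi+15d+10HK=2\delta+4\chi+25d+15HK+2K^2,$$
which is the required formula.
\end{proof}

\begin{example}
For the quadric cone in a hyperplane, $P(m)=(m+1)^2$ and $-K-5H=-3H$. Then \eqref{key} is $4+1+0+5=2(1+\delta+4)$, so $\delta=0$ and the vertex contributes nothing.

For a general projection of $\PP^1\times\PP^1$, embedded in $\PP^5$ by $\hol(1,2)$, we have $P(m)=(m+1)(2m+1)$, and $-K-5H$ has bidegree $(-3,-8)$. Then \eqref{key} is $16+1+0+15=2(1+\delta+14)$, and we find the classical value $\delta=1$.
\end{example}

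\section{Canonical embeddings in $\PP^4$}

We now prove Corollary \ref{cor}. The reduction to $d=8,9,12$ follows \cite{Ca97}, \cite{Ca16}. The case $d=12$ is excluded there by slope inequalities; we use instead the familiar device of passing to an \'etale cover.

In characteristic $0$ we need two classical facts about a minimal surface of general type. The first is $\chi(\hol)\ge1$ \cite[Chapter VII]{BHPV}. The second is Castelnuovo's inequality $K^2\ge3p_g-7$, which holds when the canonical map is birational onto its image \cite[\S5]{Be}.

\begin{proof}[Proof of Corollary \ref{cor}]
The surface $X$ is nondegenerate, it has only rational double points, and $\omega_X=\hol_X(1)$. Theorem \ref{main} with $\delta=0$ and $H=K$ gives $12\chi(\hol_S)=d(17-d)$. Moreover $\chi(\hol_S)=6-q$, where $q=h^1(\hol_S)$.

\smallskip
Step I) \emph{In characteristic $0$ we have $q=0$.}

The two facts above give $8\le d\le16$. Since $12$ divides $d(17-d)$, either $d\in\{8,9\}$ and $q=0$, or $d=12$ and $q=1$. In the latter case a point of order $3$ of $\mathrm{Pic}^0(S)$ defines a connected \'etale cyclic triple cover $S_1\to S$. The surface $S_1$ is minimal of general type, with $K_{S_1}^2=36$, $\chi(\hol_{S_1})=15$ and $q(S_1)\ge1$. Hence $p_g(S_1)\ge15$.

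The ratios of canonical forms of $S_1$ generate a field containing $k(S)$. If this field were $k(S)$, all canonical forms would be invariant under the covering group, and $p_g(S_1)$ would be $5$. As the cover has prime degree, the field is $k(S_1)$. Castelnuovo's inequality now gives $36\ge38$, a contradiction.

\smallskip
From now on $q=0$ and the characteristic is arbitrary. Then $d(17-d)=72$, so $d=8$ or $d=9$. Let $\Gamma$ be a general hyperplane section of $X$. It is a smooth connected curve with $\omega_\Gamma=\hol_\Gamma(2)$.

\smallskip
Step II) \emph{For $m\ge2$ we have $h^0(\hol_X(m))=6+d\binom m2$.}

For $n\ge0$ the restriction map $H^0(\hol_X(-n))\to H^0(\hol_\Gamma(-n))$ is onto, so $H^1(\hol_X(-n-1))$ injects into $H^1(\hol_X(-n))$. Since $H^1(\hol_X)=0$, all these groups vanish. By Serre duality $\hol_X(m)$ has no higher cohomology for $m\ge2$, and Riemann--Roch gives the claim.

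\smallskip
Step III) \emph{The case $d=8$.}

Since $h^0(\hol_X(2))=14<15$, the surface lies on a quadric $Q$, which is integral because $X$ is nondegenerate. Since $h^0(\hol_X(4))=54<55=h^0(\hol_Q(4))$, it also lies on a quartic not containing $Q$. The intersection of these two hypersurfaces is unmixed of degree $8$ and contains $X$, so it equals $X$.

\smallskip
Step IV) \emph{The case $d=9$.}

Since $h^0(\hol_X(3))=33=35-2$, the surface lies on two independent cubics. If $X$ lies on no quadric, these have no common factor, and they cut out $X$ by the degree argument of Step III.

Suppose then that $X$ lies on a quadric. The curve $\Gamma$ has degree $9$ and genus $10$, so it is not plane, and it lies on an integral quadric surface $Q'$. A smooth curve of degree $9$ on a quadric cone has genus $12$ \cite[IV.6.4.1]{Ha}. Hence $Q'$ is smooth, and the degree and genus force $\Gamma$ to have bidegree $(3,6)$. By adjunction $\hol_\Gamma=\omega_\Gamma(-2)=\hol_\Gamma(-1,2)$. On the other hand, in the sequence
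$$0\to\hol_{Q'}(-4,-4)\to\hol_{Q'}(-1,2)\to\hol_\Gamma(-1,2)\to0$$
we have $H^0(\hol_{Q'}(-1,2))=H^1(\hol_{Q'}(-4,-4))=0$. So $\hol_\Gamma(-1,2)$ has no nonzero section, a contradiction.
\end{proof}

\begin{remark}
Catanese and Oguiso ask in \cite[Section 5]{CO} whether the corollary has exceptions in characteristic $2$, or in odd characteristic when $h^1(\hol_S)\neq0$. Steps II--IV show that any exception has $h^1(\hol_S)\ne0$. We do not decide whether such surfaces exist.
\end{remark}

\end{document}
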